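\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title[Equivariant holomorphic maps from bounded domains]{Equivariant holomorphic maps from bounded domains with quasi-projective quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

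\begin{abstract}
We prove that the Isomorphism Theorem of Mok and Wong for quasi-projective targets needs neither higher rank nor symmetry. Let a torsion-free group act properly, with quasi-projective quotients, on a contractible holomorphic homogeneous regular domain $\Omega$ and on a connected complex manifold $M$. Suppose that $M$ carries a bounded plurisubharmonic function which is somewhere strictly plurisubharmonic. Then every equivariant holomorphic map $\Omega\to M$ covering a morphism of the quotients is biholomorphic. This applies to the ball, to Teichm\"uller space, and to every contractible bounded domain with a compact quotient.
\end{abstract}

\maketitle

\section{Introduction}

It is natural to ask whether a bounded domain on which a group acts with finite covolume can be mapped equivariantly to any other such domain. Let $\Omega$ be a bounded symmetric domain of rank at least two, and let $\Gamma\le\Aut(\Omega)$ be a torsion-free irreducible lattice. Mok \cite{Mo04} showed that a nonconstant equivariant holomorphic map from $\Omega$ to a bounded domain is an embedding. Recently, Mok--Wong \cite{MW25,MW26} proved the Isomorphism Theorem: if $\Gamma$ also acts properly on a bounded domain $D\subset\C^N$ with quasi-projective quotient, then every equivariant holomorphic map $\Omega\to D$ is biholomorphic. Nothing is assumed there about $N$ or about the topology of $D$.

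Their proof rests on harmonic analysis and ergodic theory in higher rank. It does not apply to the ball or to reducible lattices, nor to domains with discrete automorphism group, such as Teichm\"uller spaces. Another approach to rigidity is through harmonic maps, as in the work of Siu \cite{Si80} and of Daskalopoulos--Mese \cite{DM21}. For compact quotients of symmetric domains it also leads to the above conclusion. However, it requires an invariant metric of nonpositive curvature, and no such metric is known on a general bounded domain with a compact quotient.

In this paper, we remove the assumptions on rank, irreducibility and symmetry, and we weaken the assumption on the target. Let $\Gamma$ be a torsion-free group. We call a connected complex manifold $M$ an \emph{admissible $\Gamma$-manifold} if $\Gamma$ acts on $M$ properly discontinuously by biholomorphisms, the quotient $\Gamma\backslash M$ is quasi-projective, and
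\begin{enumerate}
\item[(H)] $M$ carries a bounded plurisubharmonic function which is strictly plurisubharmonic on some nonempty open set.
\end{enumerate}
Condition (H) holds for bounded domains. It also holds whenever the infinitesimal Carath\'eodory metric of $M$ is nondegenerate at one point. For symmetric domains we obtain the following.

\begin{thm}\label{thm:sym}
Let $\Omega$ be a bounded symmetric domain of any rank, and let $\Gamma\le\Aut(\Omega)$ be a torsion-free lattice. Assume that no finite covering of $\Gamma\backslash\Omega$ has a noncompact curve as a direct factor. Then every equivariant holomorphic map from $\Omega$ to an admissible $\Gamma$-manifold is biholomorphic.
\end{thm}

This is a special case of our main result. Recall that a bounded domain is \emph{holomorphic homogeneous regular} (HHR) if its squeezing function has a positive lower bound.

\begin{thm}\label{thm:main}
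Let $\Omega\subset\C^n$ be a bounded HHR domain such that
\begin{equation}\label{eq:acyclic}
H_i(\Omega;\C)=0\quad\text{for }0<i<n.
\end{equation}
Let $\Gamma\le\Aut(\Omega)$ be discrete and torsion-free, with $\Gamma\backslash\Omega$ quasi-projective. Let $M$ be an admissible $\Gamma$-manifold, and let $F:\Omega\to M$ be an equivariant holomorphic map such that the induced map $\Gamma\backslash\Omega\to\Gamma\backslash M$ is a morphism of algebraic varieties. Then $F$ is biholomorphic.
\end{thm}

\begin{rmk}
The targets $\Omega\times\mathbb P^1$ and $\Omega\times\D$, with trivial action on the second factor, show that neither (H) nor the condition on $\Gamma\backslash M$ can be omitted. It is also essential that $\Omega$ is open in $\C^n$. Indeed, take a smooth ample hypersurface in a compact quotient of $\B^{n+1}$, $n\ge2$. Its preimage in $\B^{n+1}$ is Carath\'eodory hyperbolic and satisfies \eqref{eq:acyclic} by the Lefschetz theorem, but the inclusion into $\B^{n+1}$ is not surjective.
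\end{rmk}

For compact quotients, \eqref{eq:acyclic} is the only condition on the domain that remains.

\begin{thm}\label{thm:compact}
Let $\Omega\subset\C^n$ be a bounded domain satisfying \eqref{eq:acyclic}, and let $\Gamma\le\Aut(\Omega)$ be discrete, torsion-free and cocompact. Then every equivariant holomorphic map from $\Omega$ to an admissible $\Gamma$-manifold is biholomorphic.
\end{thm}

Note that \eqref{eq:acyclic} holds for all contractible domains, such as the universal coverings of Kodaira fibrations, and for all simply connected domains in $\C^2$. We also obtain an Isomorphism Theorem for Teichm\"uller space.

\begin{cor}\label{cor:teich}
Let $\Gamma$ be a torsion-free subgroup of finite index in the mapping class group of a closed surface of genus $g\ge3$. Then every equivariant holomorphic map from the Teichm\"uller space $\mathcal T_g$ to an admissible $\Gamma$-manifold is biholomorphic.
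\end{cor}

\begin{rmk}
For the lattices excluded in Theorem~\ref{thm:sym}, and for the other finite-dimensional Teichm\"uller spaces, Theorem~\ref{thm:main} gives the same conclusion when the quotient map is a morphism. In higher rank, Mok--Wong \cite{MW26} also treat K\"ahler--Einstein targets of finite volume which are not assumed to be quasi-projective. We do not recover that version, except where a compactification theorem such as \cite{MZ89} applies.
\end{rmk}

The main difficulty is to show that $\dim M\le n$. Since $\Omega$ is bounded, the form $d\bar z_1\wedge\cdots\wedge d\bar z_n$ is square integrable. By \eqref{eq:acyclic}, its class comes from the cohomology of $\Gamma$, and so it extends to $M$. If $\dim M>n$, we move the image of $\Gamma\backslash\Omega$ in an algebraic family. For every bounded plurisubharmonic weight, the norm of the class is a bounded subharmonic function of the parameter, hence a constant. Condition (H) allows us to change the weight over a small set of parameters, and this forces the constant to be zero.

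The use of $L^2$ forms on coverings to restrict K\"ahler manifolds goes back to Gromov \cite{Gr91}, and the constancy argument is modeled on the theorem of the fixed part \cite{Sc73}. Section~\ref{sec2} collects the tools we need, and the theorems are proved in Section~\ref{sec3}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{enumerate}
\item We write $\D$ for the unit disk, $\D^*$ for the punctured disk and $\B^n$ for the unit ball. We abbreviate plurisubharmonic to PSH and simple normal crossing to SNC.

\item For a holomorphic $k$-form $\alpha$ on a $k$-dimensional complex manifold $W$ and a bounded Borel function $\varphi$, put
\[
\|\alpha\|_\varphi^2=2^{-k}i^{k^2}\int_W e^{-\varphi}\,\alpha\wedge\ol\alpha,\qquad \|\alpha\|=\|\alpha\|_0 .
\]
The forms of finite norm constitute the Hilbert space $A^2(W)$. Removing a nowhere dense analytic subset from $W$ does not change $A^2(W)$.

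\item A \emph{$\Gamma$-covering} $\pi:M\to Y$ is a principal bundle for the countable group $\Gamma$; it need not be connected. Given a map $W\to Y$, we put $\wt W=W\times_YM$ and again write $\pi$ for the projection $\wt W\to W$. Forms and functions on $M$ keep their names when pulled back to $\wt W$.
\end{enumerate}

Bounded PSH functions extend across nowhere dense analytic subsets. In particular, they are constant on a connected quasi-projective manifold.

\subsection{Holomorphic homogeneous regular domains}

The squeezing function $s_\Omega(z)$ of a bounded domain $\Omega\subset\C^n$ is the supremum of the radii $r$ such that some holomorphic embedding $\Omega\to\B^n$ sends $z$ to $0$ and has $r\B^n$ in its image. It is positive, continuous and invariant under $\Aut(\Omega)$ \cite{DGZ12}. Hence homogeneous domains and domains with a compact quotient are HHR. The Bers embeddings of Teichm\"uller spaces are HHR as well \cite{LSY04,Ye09}.

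\begin{thm}[\cite{Ye09}]\label{thm:yeung}
A bounded HHR domain carries a complete invariant K\"ahler--Einstein metric $g_{KE}$ with bounded curvature and positive injectivity radius. This metric is bi-Lipschitz to the infinitesimal Carath\'eodory and Kobayashi metrics.
\end{thm}

\begin{lemma}\label{lem:hhr}
Let $\Omega$ be a bounded HHR domain.
\begin{enumerate}
\item Every holomorphic map $\D^*\to\Omega$ extends to a holomorphic map $\D\to\Omega$.
\item A quasi-projective manifold $X$ covered by $\Omega$ has finite volume for $g_{KE}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Carath\'eodory metric of $\D^*$ is the restriction of the Poincar\'e metric of $\D$. So a holomorphic map $\D^*\to\Omega$ is Lipschitz from the latter metric to $g_{KE}$. By completeness it has a limit in $\Omega$ at the origin, which proves (1).

For (2), take a smooth compactification of $X$ with SNC boundary. A boundary point has a neighborhood which meets $X$ in $(\D^*)^a\times\D^{n-a}$. On this set, the Kobayashi metric of $X$, and hence $g_{KE}$, is dominated by a multiple of the product of the complete Poincar\'e metrics. This product has finite volume near the origin.
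\end{proof}

\subsection{Square summable forms}

Let $\pi:M\to Y$ be a $\Gamma$-covering of a manifold. Over a simply connected chart $O\subset Y$, a form $c$ on $M$ is a family $(c_\gamma)_{\gamma\in\Gamma}$ of forms on $O$. Let $\cE^k(M)$ be the space of smooth complex $k$-forms such that
\[
\sum_{\gamma\in\Gamma}\|c_\gamma\|_{C^m(K)}^2<\infty
\]
for all such $O$, all compact $K\subset O$ and all $m$. Let $\cE_c^k(M)$ be the subspace of forms supported over a compact subset of $Y$.

By the Sobolev inequality, $\cE^k(M)$ is the space of smooth $k$-forms on $Y$ with values in the flat Hilbert bundle
\[
\cL=M\times_\Gamma\ell^2(\Gamma).
\]
The Poincar\'e lemma holds for such forms. Hence $\cE^\bullet(M)$ and $\cE_c^\bullet(M)$ compute $H^\bullet(Y,\cL)$ and $H_c^\bullet(Y,\cL)$. These are the ordinary cohomology groups of the local system $\cL$; we do not take closures of the spaces of exact forms.

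Pullback along a smooth map $W\to Y$ preserves $\cE$, and it preserves $\cE_c$ if the map is proper. For a complex manifold, the Cauchy estimates give $A^2(M)\subset\cE^\bullet(M)$. If $a,b\in\cE^\bullet(M)$, then the sum $\pi_*(a\wedge b)$ of $a\wedge b$ over the sheets converges locally uniformly with all derivatives. It is therefore a smooth form on $Y$ which may be differentiated termwise.

Let $\omega$ be a Hermitian form on a complex manifold $Y$, and let $g:W\to Y$ be holomorphic with $\dim W=n$. For a $(0,n)$-form $c\in\cE_c^n(M)$ and $\alpha\in A^2(\wt W)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big(\int_{\wt W}|\alpha\wedge c|\Big)^2\le C\,\|\alpha\|^2\,\Big(\sup_Y\pi_*|c|_\omega^2\Big)\int_Wg^*\omega^n,
\end{equation}
where $C$ depends only on the dimensions.

\begin{thm}[\cite{CG85}, see also \cite{CG86}]\label{thm:cg}
Let $X$ be a complete oriented Riemannian manifold of finite volume, and let $\Omega\to X$ be a connected $\Gamma$-covering with bounded sectional curvature and positive injectivity radius. Then the closed forms in $\cE_c^k(\Omega)$ are dense in the space of closed square integrable $k$-forms on $\Omega$.
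\end{thm}

Cheeger--Gromov express this in terms of dimensions. Let $\mathcal H^k$ be the space of $L^2$ harmonic $k$-forms on $\Omega$, and exhaust $X$ by compact smooth domains $X_j$. They prove that the $\Gamma$-dimension of the image of the relative reduced $L^2$-cohomology of $\wt X_j$ in the absolute one tends to the finite number $\dim_\Gamma\mathcal H^k$. This map factors through $\mathcal H^k$, by extension by zero and restriction. Hence the harmonic parts of the closed forms supported over compact sets are dense in $\mathcal H^k$. The form stated above follows by smoothing and by the Kodaira decomposition.

\subsection{Cohomology at infinity}

The deck transformations act on the fibers of $\cL$ by a regular representation of $\Gamma$. They generate a von Neumann algebra $\cN$ with a normalized trace $\tr$. The monodromy of $\cL$ is given by the opposite regular representation, which generates the commutant $\cN'$. Thus $\cN$ acts by flat endomorphisms of $\cL$, and so on $\cL$-valued forms and on their cohomology. The following lemma is a variant of the vanishing of $L^2$-Betti numbers for groups with an infinite cyclic central subgroup \cite{CG86}.

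\begin{lemma}\label{lem:infinity}
Let $E$ be an SNC divisor in a projective manifold $\ol Y$, and let $M$ be a $\Gamma$-covering of $Y=\ol Y\setminus E$. Assume that the monodromy around each component of $E$ has infinite order. Then, for every $\xi\in H^k(Y,\cL)$ and $\varepsilon>0$, there is a projection $p\in\cN$ with $\tr p>1-\varepsilon$ such that $p\xi$ is represented by a closed form in $\cE_c^k(M)$.
\end{lemma}
\begin{proof}
Call an $\cN$-module \emph{negligible} if each of its elements is annihilated by projections of trace arbitrarily close to $1$. Submodules and quotients of negligible modules are negligible. So are extensions: if $qpb=0$ for projections $p$ and $q$, then $(p\wedge q)b=0$, and $\tr(p\wedge q)\ge\tr p+\tr q-1$.

Let $T\in\cN'$ be the operator defined by an element of infinite order. Its spectral measure for the trace is the Haar measure of the circle, so $T-1$ is injective. We claim that
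\[
Q=\ell^2(\Gamma)/(T-1)\ell^2(\Gamma)
\]
is negligible. Let $v\in\ell^2(\Gamma)$, let $P\in\cN'$ be the spectral projection of $T$ for the arc of measure $\delta$ centered at $1$, and put $w=Pv$. The projections onto $\ol{\cN'w}$ and $\ol{\cN w}$ have the same trace, by the polar decomposition of the operator of convolution by $w$. Since $\cN w$ lies in the range of $P$, the projection $p\in\cN$ onto $(\cN'w)^\perp$ has trace at least $1-\delta$. Moreover $Ppv=pw=0$. As $T-1$ is invertible on $\ker P$, we get $pv\in(T-1)\ell^2(\Gamma)$. This proves the claim.

Let $j:Y\to\ol Y$ be the inclusion. At a point lying on exactly $a\ge1$ components of $E$, the stalk of $R^qj_*\cL$ is $H^q(\Z^a,\ell^2(\Gamma))$. Apply the claim to the first generator of $\Z^a$. The Hochschild--Serre spectral sequence identifies the stalk with $H^{q-1}(\Z^{a-1},Q)$. This is a subquotient of a finite sum of copies of $Q$, so it is negligible.

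Choose a finite triangulation of $E$ compatible with its strata. The sheaves $R^qj_*\cL$ are constant on the open simplices. Filtering $E$ by its skeleta, we see that all the groups $H^r(E,R^qj_*\cL)$ are negligible. Hence the last term of the exact sequence of $\cN$-modules
\[
H_c^k(Y,\cL)\longrightarrow H^k(Y,\cL)\longrightarrow\mathbb H^k\big(E,(Rj_*\cL)|_E\big)
\]
is negligible, and the lemma follows.
\end{proof}

\subsection{The optimal extension theorem}

We use the Ohsawa--Takegoshi theorem with the optimal constant, due to B\l ocki \cite{Bl13} for domains and to Guan--Zhou \cite{GZ15} for Stein manifolds.

\begin{thm}\label{thm:ot}
Let $W$ be a Stein manifold of dimension $n+1$ with a bounded PSH function $\varphi$. Let $t$ be a holomorphic function on $W$ with $|t|<r$, such that $dt$ has no zero on $W_0=\{t=0\}$. Then for every $\alpha\in A^2(W_0)$ there is $\Phi\in A^2(W)$ with
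\begin{equation}\label{eq:ot}
\Phi=dt\wedge\alpha\ \text{ along }W_0,\qquad\|\Phi\|_\varphi^2\le\pi r^2\|\alpha\|_\varphi^2 .
\end{equation}
\end{thm}

Let $t:\ol Z\to C$ be a morphism from a connected projective manifold of dimension $n+1$ onto a smooth curve. Let $Z\subset\ol Z$ be a nonempty Zariski open set, and let $\wt Z\to Z$ be a $\Gamma$-covering. The parts of $Z$ and $\wt Z$ lying over a subset or a point of $C$ are indicated by a subscript.

\begin{lemma}\label{lem:ot}
Let $\varphi$ be a bounded PSH function on $\wt Z$, and let $\Delta=\{|\tau|<r\}$ be a coordinate disk in $C$ such that the divisor $t^{-1}(0)$ is reduced. Let $W_0$ be the regular part of $\wt Z_0$. Then for every $\alpha\in A^2(W_0)$ there is $\Phi\in A^2(\wt Z_\Delta)$ satisfying \eqref{eq:ot}.
\end{lemma}
\begin{proof}
Choose an ample divisor $H\subset\ol Z$ which contains $\ol Z\setminus Z$ and the singular locus of $t^{-1}(0)$, but no component of $t^{-1}(0)$ that meets $Z$. Then $Z_\Delta\setminus H$ is Stein, and so are its coverings. Apply Theorem~\ref{thm:ot} on each component of its preimage in $\wt Z$. The resulting form is square integrable, so it extends across the preimage of $H$. The first identity in \eqref{eq:ot} extends to all of $W_0$ by continuity.
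\end{proof}

\subsection{The orbit envelope and finite maps}

The supremum of the translates of a bounded PSH function descends to the quotient. This device appears in the work of Lin \cite{Li88} on Liouville coverings, and Pu--Wang \cite{PW26} use it to make orbits accumulate at peak points. We use it to collapse the fibers of an equivariant map.

\begin{proposition}\label{prop:degree}
Let $\Omega\subset\C^n$ be a bounded domain, and let $\Gamma\le\Aut(\Omega)$ be discrete and torsion-free with quasi-projective quotient. Let $\Gamma$ act holomorphically on a connected complex manifold $M$ of dimension $n$. Then every proper equivariant holomorphic map $F:\Omega\to M$ is biholomorphic.
\end{proposition}
\begin{proof}
The fibers of $F$ are compact analytic subsets of $\Omega$, hence finite. So $F$ is a surjective branched covering of some degree $d$, and we must show that $d=1$. Suppose that $d\ge2$. Choose a linear function $\lambda$ on $\C^n$ which separates the points of some unramified fiber. For $x\in\Omega$, let $x_1,\dots,x_d$ be the points of $F^{-1}(F(x))$, listed with multiplicity, and set
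\[
h(x)=\prod_{i\ne k}\big(\lambda(x_i)-\lambda(x_k)\big).
\]
Then $h$ is bounded, holomorphic and not identically zero.

Fix $A>0$, and put $w(z)=|z|^2+A|h(z)|^2$ and $S=\sup_\Omega w$. By the Cauchy estimates, the functions $w\circ\gamma$, $\gamma\in\Gamma$, are locally equicontinuous. Their supremum is therefore a bounded continuous PSH function. It is $\Gamma$-invariant, hence constant, and the constant is $S$.

Fix $x\in\Omega$ and choose $\gamma_\nu\in\Gamma$ with $w(\gamma_\nu x)\to S$. By Montel's theorem, we may assume that $\gamma_\nu$ and $h\circ\gamma_\nu$ converge locally uniformly to holomorphic maps $\phi:\Omega\to\C^n$ and $\psi:\Omega\to\C$. The PSH function $|\phi|^2+A|\psi|^2$ attains its maximum $S$ at $x$, so it is constant. Taking its Levi form, we see that $\phi$ is constant. By the equivariance of $F$,
\[
\psi(x)=\lim_{\nu\to\infty}\prod_{i\ne k}\big(\lambda(\gamma_\nu x_i)-\lambda(\gamma_\nu x_k)\big)=0 .
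\]
Therefore
\[
A\sup_\Omega|h|^2\le S=|\phi(x)|^2\le\sup_{z\in\Omega}|z|^2 .
\]
Letting $A\to\infty$ gives $h\equiv0$, a contradiction.
\end{proof}

\section{The proofs of main theorems}\label{sec3}

We begin with the variation of a square summable class in an algebraic family. Let $t:\ol Z\to C$, $Z$ and $\wt Z$ be as in Lemma~\ref{lem:ot}, and fix a $\dbar$-closed $(0,n)$-form $c\in\cE_c^n(\wt Z)$. Let $U\subset C$ be a nonempty Zariski open set such that $t$ is a submersion over $U$ and $Z_s\neq\emptyset$ for $s\in U$. For a bounded PSH function $\varphi$ on $\wt Z$ and $s\in U$, set
\[
\Lambda_\varphi(s)=\sup\Big\{\Big|\int_{\wt Z_s}\alpha\wedge c\Big|:\ \alpha\in A^2(\wt Z_s),\ \|\alpha\|_\varphi\le1\Big\}.
\]
By \eqref{eq:cs}, this is the norm of a bounded functional on a Hilbert space, so the supremum is attained. The subharmonicity in the next proof is a form of Berndtsson's theorem \cite{Be06}. We derive it from the optimal extension theorem, following \cite{GZ15}.

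\begin{lemma}\label{lem:constant}
For every bounded PSH function $\varphi$ on $\wt Z$, the function $\Lambda_\varphi$ is constant on $U$.
\end{lemma}
\begin{proof}
Fix a K\"ahler form $\omega$ on $\ol Z$. The smooth fibers of $t$ all have the same volume, so $\Lambda_\varphi$ is bounded by \eqref{eq:cs}. Since $C\setminus U$ is finite, it suffices to prove that $\Lambda_\varphi^2$ is subharmonic.

We first check upper semicontinuity. Let $s_\nu\to s$ in $U$, and let $\alpha_\nu$ realize $\Lambda_\varphi(s_\nu)$. In local coordinates $(w,t)$ on $\wt Z$, the forms $\alpha_\nu$ are given by holomorphic functions of $w$ with bounded $L^2$ norms. After passing to a subsequence, these converge locally uniformly and define a holomorphic $n$-form $\alpha$ on $\wt Z_s$. As $e^{-\varphi}$ is lower semicontinuous, Fatou's lemma gives $\|\alpha\|_\varphi\le1$.

Given $\varepsilon>0$, use a cutoff function to write $c=c'+c''$, where $c'$ has compact support in $\wt Z$ and $\sup_Z\pi_*|c''|_\omega^2<\varepsilon$. The integrals of $\alpha_\nu\wedge c'$ converge to that of $\alpha\wedge c'$. By \eqref{eq:cs}, the contribution of $c''$ is $O(\sqrt\varepsilon)$, uniformly in $\nu$. Hence, along the subsequence,
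\[
\lim_{\nu\to\infty}\Lambda_\varphi(s_\nu)=\Big|\int_{\wt Z_s}\alpha\wedge c\Big|\le\Lambda_\varphi(s).
\]

Next, let $\Delta=\{|\tau|<r\}$ be a coordinate disk in $U$, and let $\alpha$ realize $\Lambda_\varphi(0)$. Let $\Phi$ be the extension given by Lemma~\ref{lem:ot}, and write $\Phi=dt\wedge\Phi_\tau$ along $\wt Z_\tau$. If $m$ denotes the normalized area measure on $\Delta$, then \eqref{eq:ot} and Fubini's theorem give
\[
\int_\Delta\|\Phi_\tau\|_\varphi^2\,dm(\tau)\le1 .
\]
The $(n+1,n)$-form $\pi_*(\Phi\wedge c)$ on $Z_\Delta$ is smooth and $\dbar$-closed, and its support is proper over $\Delta$. Its integral over the fibers of $t$ is therefore a holomorphic $1$-form. That is,
\begin{equation}\label{eq:ell}
\ell(\tau)=\int_{\wt Z_\tau}\Phi_\tau\wedge c
\end{equation}
is holomorphic on $\Delta$. For almost every $\tau$ we have $\Phi_\tau\in A^2(\wt Z_\tau)$, and so $|\ell(\tau)|\le\Lambda_\varphi(\tau)\|\Phi_\tau\|_\varphi$. Consequently,
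\[
\Lambda_\varphi(0)^2=|\ell(0)|^2\le\Big(\int_\Delta\Lambda_\varphi(\tau)\|\Phi_\tau\|_\varphi\,dm\Big)^2\le\int_\Delta\Lambda_\varphi^2\,dm .
\]
Thus $\Lambda_\varphi^2$ is subharmonic.
\end{proof}

The following vanishing theorem is the only place where (H) is used.

\begin{proposition}\label{prop:vanishing}
Let $Y$ be a connected quasi-projective manifold, and let $M\to Y$ be a $\Gamma$-covering which satisfies {\rm(H)}. Let $1\le n<\dim Y$, and let $c\in\cE_c^n(M)$ be a $\dbar$-closed $(0,n)$-form. Then, for every morphism $f:X\to Y$ from a connected quasi-projective manifold of dimension $n$,
\begin{equation}\label{eq:null}
\int_{\wt X}\alpha\wedge c=0\quad\text{for all }\alpha\in A^2(\wt X).
\end{equation}
\end{proposition}
\begin{proof}
Let $\ol Y$ be a smooth projective compactification of $Y$. The integrals converge by \eqref{eq:cs}, applied to a K\"ahler form on $\ol Y$. Let $V\subset\ol Y$ be the Zariski closure of $f(X)$. If $\dim V<n$, then $c$ pulls back to zero on $\wt X$. So we assume that $\dim V=n$.

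\emph{Step 1. Property \eqref{eq:null} depends only on $V$.}
Over a smooth dense Zariski open set $V^\circ\subset V\cap Y$, the map $f$ is a finite unramified covering, say of degree $e$. Pullback and trace are bounded maps between $A^2(\wt{V^\circ})$ and $A^2(\wt X)$. The trace preserves the integral against $c$, and the pullback multiplies it by $e$. Hence \eqref{eq:null} holds for $X$ if and only if it holds for $V^\circ$. The latter property is unaffected by shrinking $V^\circ$.

\emph{Step 2. We place $V$ in a family.}
Let $u_0$ be a function as in (H), enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$, and put $u=\sum_j2^{-j}u_0\circ\gamma_j$. Then $u$ is bounded and PSH, and it is strictly PSH on $\pi^{-1}(B)$ for some nonempty open set $B\subset Y$.

Fix $y\in B$. There is an irreducible subvariety $Y_1\subset\ol Y$ of dimension $n+1$ which contains $V\cup\{y\}$. Indeed, we cut $\ol Y$ successively by general hypersurfaces of large degree through $V\cup\{y\}$. By Bertini's theorem, each section is irreducible, because $V\cup\{y\}$ has codimension at least two in the variety being cut.

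On a resolution of $Y_1$, choose a prime divisor which maps onto $V$, and a nonzero rational function which vanishes along it. Resolve the indeterminacy of this function, take the Stein factorization, and apply the semistable reduction theorem \cite{KKMS}. We obtain a connected projective manifold $\ol Z$ of dimension $n+1$ and surjective morphisms
\[
g:\ol Z\to Y_1,\qquad t:\ol Z\to C,
\]
where $C$ is a smooth curve and $t$ has connected fibers. Moreover, there is a point $0\in C$ such that $t^{-1}(0)$ is a reduced SNC divisor with a component $\ol S$ satisfying $g(\ol S)=V$.

Put $Z=g^{-1}(Y)$ and $S=\ol S\cap Z$. The map $g:Z\to Y$ is proper, so $c\in\cE_c^n(\wt Z)$. By Step~1, it suffices to prove \eqref{eq:null} for $S$. Choose $U\subset C\setminus\{0\}$ as in Lemma~\ref{lem:constant}. For $s\in U$, the set $Z_s$ is Zariski open in a connected manifold, so it is connected.

\emph{Step 3. We have $\Lambda_u\equiv0$ on $U$.}
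Since $g$ is generically finite, there is a point $z_0\in g^{-1}(B)$ over $U$ at which $g$ is an immersion. Choose a small coordinate ball $O\subset Z_U\cap g^{-1}(B)$ around $z_0$, on which $g$ is an immersion and such that $t(O)\ne U$. Then $u$ is strictly PSH on every sheet of $\wt Z$ over $O$.

Let $\chi\ge0$ be a smooth function with compact support in $O$ and $\chi(z_0)>0$. On the sheet with index $\gamma$, choose $\delta_\gamma\in(0,1]$ so small that $u+\delta_\gamma\chi$ is PSH. Let $\psi$ be equal to $\delta_\gamma\chi$ on this sheet, and to zero off $\pi^{-1}(O)$. Then $u+\psi$ is bounded and PSH on $\wt Z$. By Lemma~\ref{lem:constant}, both $\Lambda_u$ and $\Lambda_{u+\psi}$ are constant. They agree on $U\setminus t(O)$, so
\begin{equation}\label{eq:same}
\Lambda_{u+\psi}=\Lambda_u\quad\text{on }U .
\end{equation}

Let $s_0=t(z_0)$, and suppose that $\Lambda_u(s_0)>0$. Let $\alpha\ne0$ realize $\Lambda_u(s_0)$. Since $Z_{s_0}$ is connected, every component of $\wt Z_{s_0}$ contains a point over $z_0$, and $\psi>0$ near such a point. Hence $\|\alpha\|_{u+\psi}<\|\alpha\|_u$. This gives $\Lambda_{u+\psi}(s_0)>\Lambda_u(s_0)$, contradicting \eqref{eq:same}. So the constant $\Lambda_u$ is zero.

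\emph{Step 4. We pass to the special fiber.}
Let $\alpha\in A^2(\wt S)$, and take a coordinate disk $\Delta$ centered at $0$ with $\Delta\setminus\{0\}\subset U$. On the regular part of $\wt Z_0$, consider the form equal to $\alpha$ on $\wt S$ and to zero elsewhere. Extend it to $\Phi\in A^2(\wt Z_\Delta)$ by Lemma~\ref{lem:ot}, with the weight zero. The fiber is reduced, and $\Phi$ vanishes on its components outside $\wt S$. Hence $\Phi/t$ is holomorphic off the smooth hypersurface $\wt S$, along which it has at most a simple pole with residue $\alpha$.

It follows that $\Theta=\pi_*(\Phi\wedge c)/t$ is a closed form on $Z_\Delta\setminus S$ with a logarithmic pole along $S$ and residue $\pi_*(\alpha\wedge c)$. Its support in $Z_\Delta$ is proper over $\Delta$. Take $\theta\in C_c^\infty(\Delta)$ equal to $1$ near $0$, and define $\ell(\tau)$ by \eqref{eq:ell} for $\tau\neq0$. The residue formula and Fubini's theorem give
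\[
2\pi i\int_{\wt S}\alpha\wedge c=\pm\int_{Z_\Delta}\dbar(\theta\circ t)\wedge\Theta=\pm\int_\Delta\frac{\ell(\tau)}{\tau}\,\dbar\theta\wedge d\tau .
\]
For almost every $\tau$ we have $\Phi_\tau\in A^2(\wt Z_\tau)$, and then $\ell(\tau)=0$ by Step~3. Hence the right-hand side vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=\Gamma\backslash\Omega$ and $Y=\Gamma\backslash M$, and let $f:X\to Y$ be the induced morphism. Both actions are free because $\Gamma$ is torsion-free. By equivariance, $\Omega=X\times_YM$.

\emph{Step 1. We enlarge the target.}
Let $\ol Y$ be a smooth projective compactification of $Y$ with SNC boundary. Let $E$ be the union of the boundary components around which the covering $M$ has nontrivial monodromy, and put $Y'=\ol Y\setminus E$. The kernel of the surjection $\pi_1(Y)\to\pi_1(Y')$ is normally generated by the loops around the other boundary components. So $M$ extends to a connected $\Gamma$-covering $M'\to Y'$. Bounded PSH functions extend across $M'\setminus M$, so $M'$ satisfies (H). Since $\Gamma$ is torsion-free, the monodromy around each component of $E$ has infinite order.

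We claim that $f:X\to Y'$ is proper. Extend $f$ to a morphism $\ol f:\ol X\to\ol Y$ on a projective compactification of $X$. If the claim fails, there is $x\in\ol X\setminus X$ with $\ol f(x)\in Y'$. Choose a holomorphic map $\sigma:\D\to\ol X$ with $\sigma(0)=x$ and $\sigma(\D^*)\subset X$. Then $\ol f\circ\sigma$ maps the whole disk into $Y'$, so $\sigma|_{\D^*}$ has trivial monodromy and lifts to $\Omega$. By Lemma~\ref{lem:hhr}(1), the lift extends over the origin. Thus $x\in X$, a contradiction.

It follows that $F:\Omega\to M'$ is proper. Its fibers are then finite, and so $\dim M'\ge n$.

\emph{Step 2. We construct a class on $Y'$.}
Let $\eta=d\bar z_1\wedge\cdots\wedge d\bar z_n$. Since $\Omega$ is bounded, $\ol\eta\in A^2(\Omega)$. So $\eta$ is a closed element of $\cE^n(\Omega)$ and defines a class $[\eta]\in H^n(X,\cL)$. By \eqref{eq:acyclic}, the Cartan--Leray spectral sequence of $\Omega\to X$ yields an exact sequence
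\[
H^n\big(\Gamma,\ell^2(\Gamma)\big)\longrightarrow H^n(X,\cL)\longrightarrow\operatorname{Hom}\big(H_n(\Omega;\C),\ell^2(\Gamma)\big).
\]
The image of $[\eta]$ in the last term assigns to a cycle the periods of $\eta$ over its $\Gamma$-translates. These periods vanish, because $\eta$ is exact on $\C^n$. Hence $[\eta]$ comes from the cohomology of $\Gamma$. Up to homotopy, the classifying map $X\to B\Gamma$ factors through $f:X\to Y'$. So there is $\xi\in H^n(Y',\cL)$ with $f^*\xi=[\eta]$.

If projections $p_\nu\in\cN$ satisfy $\tr p_\nu\to1$, then $p_\nu\to1$ strongly, and so $p_\nu\eta\ne0$ for large $\nu$. By Lemma~\ref{lem:infinity}, we can therefore find a projection $p\in\cN$ such that $p\eta\ne0$ and $p\xi$ is represented by a closed form $c\in\cE_c^n(M')$. As $p$ is a flat contraction of $\cL$, we have $p\eta=\ol\alpha$ for some nonzero $\alpha\in A^2(\Omega)$. The equality $f^*(p\xi)=[p\eta]$ means that
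\[
F^*c-\ol\alpha=d\beta\quad\text{for some }\beta\in\cE^{n-1}(\Omega).
\]

\emph{Step 3. We show that the dimensions are equal.}
Since $f:X\to Y'$ is proper, $F^*c\in\cE_c^n(\Omega)$. Hence $F^*c-\ol\alpha$ is square integrable for $g_{KE}$. For every closed $a\in\cE_c^n(\Omega)$, Stokes' theorem on $X$ gives
\[
\int_\Omega a\wedge(F^*c-\ol\alpha)=\pm\int_Xd\,\pi_*(a\wedge\beta)=0 .
\]
By Theorem~\ref{thm:yeung} and Lemma~\ref{lem:hhr}(2), we may apply Theorem~\ref{thm:cg}. It shows that the closed form $\alpha$ is an $L^2$ limit of such forms $a$. Therefore
\[
\int_\Omega\alpha\wedge F^*c^{0,n}=\int_\Omega\alpha\wedge F^*c=\int_\Omega\alpha\wedge\ol\alpha\ne0 .
\]
Here $c^{0,n}\in\cE_c^n(M')$ is the $(0,n)$-component of $c$, which is $\dbar$-closed because $c$ is closed. By Proposition~\ref{prop:vanishing}, applied to $M'\to Y'$, we cannot have $\dim Y'>n$.

Thus $\dim M'=n$, and $F:\Omega\to M'$ is biholomorphic by Proposition~\ref{prop:degree}. Since $F(\Omega)\subset M\subset M'$, we conclude that $M=M'$, and the theorem is proved.
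\end{proof}

In the remaining statements, the quotient map is automatically a morphism, by the following standard observation.

\begin{lemma}\label{lem:algebraic}
Let $X$ be a smooth Zariski open subset of a normal irreducible projective variety $X^*$, such that $X^*\setminus X$ is empty or has codimension at least two. Then every holomorphic map from $X$ to a quasi-projective variety is a morphism.
\end{lemma}
\begin{proof}
Embed the target in a projective space, and choose a homogeneous coordinate which does not vanish identically on the image. The corresponding affine coordinates pull back to meromorphic functions on $X$. They extend to $X^*$ by Levi's theorem, so they are rational. A rational map which is holomorphic on a smooth variety is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
A finite unramified covering of a quasi-projective manifold is quasi-projective. So we may replace $\Gamma$ by a subgroup of finite index, and assume that $X=\Gamma\backslash\Omega$ is a product of quotients $X_i$ by irreducible lattices.

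A compact factor $X_i$ is projective. A noncompact factor has dimension at least two by hypothesis, and it has a normal projective compactification with boundary of codimension at least two. In rank at least two, this follows from Margulis' arithmeticity theorem and \cite{BB66}. For the ball, the compactification adds finitely many points \cite{SY82,Mo12}. Thus Lemma~\ref{lem:algebraic} applies to $X$. Since $\Omega$ is contractible and HHR, Theorem~\ref{thm:main} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
The domain $\Omega$ is HHR because it has a compact quotient. The Bergman kernel defines a metric of positive curvature on the canonical bundle of $\Gamma\backslash\Omega$, so this manifold is projective by Kodaira's theorem. Now apply Lemma~\ref{lem:algebraic} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:teich}]
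The Bers embedding realizes $\mathcal T_g$ as a contractible bounded HHR domain. The manifold $X=\Gamma\backslash\mathcal T_g$ is finite over the moduli space $\mathcal M_g$, and it is quasi-projective. For $g\ge3$, the boundary of the Satake compactification of $\mathcal M_g$ has codimension two. The normalization of this compactification in the function field of $X$ is therefore a variety $X^*$ as in Lemma~\ref{lem:algebraic}. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
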